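\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\MMC}{{\sc MMC}}
\newcommand{\PMMC}{{\sc PartialMMC}}
\newcommand{\PCMMC}{{\sc PrizeCollectingMMC}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\title{A Constant Factor Approximation for\\ Metric Multi-Covering with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of assigning radii to servers in a metric space so that clients are covered several times. A server of radius $r$ costs $r^\alpha$, where $\alpha\ge 1$ is a constant. Each client has its own demand, and it is served only if that many server balls contain it. We treat two versions in which some clients may be left out.

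In the partial version, also called minimum power partial multi-cover, the served clients must reach a given total profit. Constant factor approximations were known when all clients must be served, and in special cases with bounded demands. We give a deterministic polynomial time constant factor approximation for arbitrary metrics, demands and profits. The profit quota and the demands of the served clients are met exactly as required, with no relaxation.

In the prize collecting version, a penalty is paid for each client that is not served. For this version we give a constant factor approximation that is Lagrangian multiplier preserving.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We are given servers and clients located in a metric space. Each server may be assigned one ball centered at it, at a cost that grows with the radius. Each client specifies how many of these balls must contain it. The task of meeting all these demands at minimum cost is the Metric Multi-Cover problem (\MMC).

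The problem comes from wireless and sensor networks. The power used by a transmitter is a polynomial function of its range, and a client that hears several transmitters can tolerate the failure of some of them. A few remote or demanding clients can account for most of the cost. An operator may therefore promise to serve only a specified share of the clients.

Bhowmick, Inamdar and Varadarajan~\cite{BIV} gave a constant factor approximation for \MMC. We study two variants in which the algorithm also decides whom to serve. In the partial variant, the served clients must meet a profit quota. In the prize collecting variant, unserved clients incur penalties. In both, a client that is covered fewer times than it demands contributes nothing. This all-or-nothing rule is the source of the difficulty. The formal definitions follow.

\subsection{Problem Definition}

The input consists of a set $X$ of {\em clients}, a set $Y$ of $m$ {\em servers}, and a metric $d$ on $X\cup Y$. Distinct points may be at distance zero. Each client $x$ has an integer {\em demand} $1\le \kappa(x)\le m$ and a number $p(x)\ge 0$. For $U\subseteq X$, we write $p(U)=\sum_{x\in U}p(x)$.

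A {\em solution} opens some of the servers and gives each open server $y$ a radius $r(y)\ge 0$. An open server $y$ {\em covers} $x$ if $d(x,y)\le r(y)$. A client $x$ is {\em served} if at least $\kappa(x)$ distinct servers cover it. The {\em cost} of the solution is the sum of $g(r(y))$ over the open servers. Here $g$ is any nonnegative nondecreasing function such that, for some $\alpha\ge 1$,
\begin{equation}
\label{eqn:growth}
g(cr)\le c^\alpha g(r)\qquad\mbox{for all } c\ge 1 \mbox{ and } r\ge 0.
\end{equation}
The standard choice is $g(r)=r^\alpha$. Another is $g(r)=f+r^\alpha$, which includes a uniform opening cost $f$. We assume that the input is rational and that $g$ returns rational values in polynomial time.\footnote{For $r^\alpha$ with a fixed non-integral rational $\alpha$, round positive values of $g$ up to powers of two. Then (\ref{eqn:growth}) holds up to a factor of $2$, and only the leading constants in our bounds change.}

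The two problems are as follows.
\begin{itemize}
\item \PMMC: The number $p(x)$ is a {\em profit}, and the input includes a {\em quota} $0<Q\le p(X)$. We seek a minimum cost solution whose served clients have total profit at least $Q$. With unit profits, this asks to serve all but a given number of outliers.
\item \PCMMC: The number $p(x)$ is a {\em penalty}. We seek a solution that minimizes its cost plus the total penalty of the unserved clients.
\end{itemize}

\subsection{Related Work and Our Results}

The \MMC\ problem is NP-hard for every $\alpha>1$, even in the plane with unit demands~\cite{Bilo,Alt}. The first approximation ratios grew linearly with the maximum demand~\cite{ACKM,BR}. Bhowmick, Varadarajan and Xue~\cite{BVX} obtained a constant ratio in Euclidean spaces of fixed dimension. This was extended to all metrics in~\cite{BIV}, with ratio $2\cdot 108^\alpha$ for uniform demands and a constant ratio for non-uniform demands.

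Less is known about \PMMC. For unit demands in the plane, Li, Ran and Zhang~\cite{LRZ} gave a $3^\alpha$-approximation. Ran, Huang, Zhang and Du~\cite{RHZD} studied the problem for sensor networks under the name {\em minimum power partial multi-cover}. They gave an approximation scheme under the assumption that all demands are bounded by a constant. To our knowledge, no constant ratio was known for unbounded demands, even in the plane. We resolve this question in every metric space.
\begin{quote}
{\bf Our Main Result.} \PMMC\ has a deterministic polynomial time approximation algorithm with ratio $25\cdot 300^\alpha$. The ratio does not depend on the demands, the profits or the metric.
\end{quote}
We have not optimized the constants. We also show that \PCMMC\ has a $(2\cdot 21^\alpha)$-approximation with the Lagrangian multiplier preserving (LMP) property of Jain and Vazirani~\cite{JV}.

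For ordinary set cover, the partial version reduces to the full version or to the prize collecting version at a constant factor loss, given suitable LP-based or LMP algorithms~\cite{IV18,KPS}. These reductions do not extend to multi-cover. In a general set system, partial multi-cover with demands equal to two contains the minimization form of Densest $k$-Subgraph, which has no constant factor approximation under the Exponential Time Hypothesis~\cite{Man}. The algorithm of Shi et al.~\cite{Shi} for general set systems relaxes the quota. Even for \PMMC, the natural LP has a logarithmic integrality gap (Appendix~\ref{app:gap}).

Fault tolerance and outliers have also been combined in clustering~\cite{IV19,CCS}. For the $k$-supplier objective, Chakrabarty, Cote and Sarkar~\cite{CCS} obtain a ratio linear in the number of distinct demands. Their problem has a hard bound on the number of open servers. Ours has none, and we do not address such a bound or server-dependent cost functions.

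We use several earlier ideas. Splitting a multi-cover into one cover for each unit of demand is the {\em outer cover} lower bound of~\cite{BVX,BIV}, and Lemma~\ref{lem:color} is a variant of it. Opening two servers for each ball also appears in~\cite{BIV}, with a different selection rule. Raising dual prices and expanding disjoint tight balls is due to Charikar and Panigrahy~\cite{CP}. Clients are processed in decreasing order of LP value in~\cite{CGK}, and in decreasing order of demand in the clustering step for fault-tolerant $k$-supplier (see~\cite{CCS}). Completing a small solution with a piece of a large one is familiar from $k$-MST~\cite{Garg,CRW}. What is new is a rounding that selects the same clients in all the outer covers at once, and a pruning procedure for multi-covers.

\section{Outline of the Main Algorithm}
\label{sec:outline}

This section derives the main result from three lemmas.

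\begin{theorem}
\label{thm:main}
There is a deterministic polynomial time $(25\cdot 300^\alpha)$-approximation algorithm for \PMMC.
\end{theorem}

For a client $x$ and $1\le \ell\le\kappa(x)$, let $\rho_\ell(x)$ be the distance from $x$ to its $(\kappa(x)-\ell+1)$-th nearest server. Thus $\rho_1(x)\ge\rho_2(x)\ge\cdots$. The {\em stand-alone cost} of $x$ is
\[
\sigma(x)=\sum_{\ell=1}^{\kappa(x)} g(\rho_\ell(x)).
\]
Every solution serving $x$ costs at least $\sigma(x)$. For $\rho\ge 0$, the {\em deficit} of $x$ at distance $\rho$ is
\[
h_x(\rho)=\max\bigl\{0,\ \kappa(x)-|\{y\in Y: d(x,y)<\rho\}|\bigr\}.
\]
The deficit is the part of the demand that cannot be met by servers at distance less than $\rho$. For $1\le\ell\le\kappa(x)$, we have $\rho_\ell(x)\ge\rho$ if and only if $\ell\le h_x(\rho)$.

Most of the algorithm ignores the rule that a server carries only one ball. A {\em token} is a pair $(c,R)$, with center $c\in X\cup Y$ and radius $R\ge 0$. Its {\em weight} is $g(R)$, and $w(\cT)$ denotes the total weight of a multiset $\cT$ of tokens. For $\beta\ge 1$, we call $\cT$ a {\em $\beta$-plan} for $U\subseteq X$ if the following holds.
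\begin{quote}
For every $x\in U$ and every $\rho\ge 0$, at least $h_x(\rho)$ tokens $(c,R)$ of $\cT$ satisfy $R\ge\rho$ and $d(c,x)\le\beta R$.
\end{quote}
The first lemma turns a plan into a solution.

\begin{lemma}
\label{lem:realize}
Given a $\beta$-plan $\cT$ for $U$, we can find in polynomial time a solution that serves $U$ and costs at most $2(2\beta+3)^\alpha\, w(\cT)$.
\end{lemma}

The plans obtained from our LP have additional structure. A {\em layered plan} for $U$ is a disjoint union of token multisets $\cT_1,\ldots,\cT_m$ with the following property. For every $x\in U$ and $\ell\le\kappa(x)$, there is a designated token $\tau_\ell(x)=(c,R)\in\cT_\ell$ with $R\ge\rho_\ell(x)$ and $d(c,x)\le 9R$. A layered plan is a $9$-plan, as witnessed by the tokens $\tau_\ell(x)$ with $\ell\le h_x(\rho)$. It is {\em $B$-bounded} if $\ell\cdot g(R)\le B$ for every $\ell$ and every $(c,R)\in\cT_\ell$.

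Let $\opt$ be the optimum cost, and define the polynomial size set
\[
\Lambda=\{\sigma(x):x\in X\}\ \cup\ \{\ell\cdot g(d(x,y)) : x\in X,\ y\in Y,\ 1\le\ell\le m\}.
\]
Let $B^*$ be the largest element of $\Lambda$ that is at most $\opt$. It exists, because the optimum serves at least one client. The second lemma meets the quota by a mixture of two plans.

\begin{lemma}
\label{lem:two}
There is a polynomial time algorithm that takes $B\in\Lambda$ and either fails or returns sets $A\subseteq A'\subseteq X$, a number $a\in(0,1]$, and $B$-bounded layered plans $\cT$ for $A$ and $\cT'$ for $A'$, such that
\[
p(A)+a\cdot p(A'\setminus A)=Q\qquad\mbox{and}\qquad \sigma(x)\le B\ \mbox{ for all } x\in A'.
\]
If $B=B^*$, the algorithm does not fail, and moreover $w(\cT)\le\opt$ and $a\cdot w(\cT')\le\opt$.
\end{lemma}

When $a$ is small, the plan $\cT'$ is too expensive to use. Keeping an arbitrary $a$-fraction of its tokens may serve nobody, since a client needs many tokens at the same time. The third lemma shows that an $a$-fraction of the profit can nevertheless be served at a proportional cost.

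\begin{lemma}
\label{lem:prune}
Let $V\subseteq X$ satisfy $\sigma(x)\le B$ for all $x\in V$, let $\cT'$ be a $B$-bounded layered plan for $V$, and let $a\in(0,1]$. In polynomial time, we can find a set $W\subseteq V$ with $p(W)\ge a\cdot p(V)$, together with a $36$-plan for $W$ of weight at most $6\cdot4^\alpha\,(a\cdot w(\cT')+B)$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Run the algorithm of Lemma~\ref{lem:two} for every $B\in\Lambda$. Whenever it succeeds, apply Lemma~\ref{lem:prune} to $V=A'\setminus A$ and the plan $\cT'$, obtaining a set $W$. Apply Lemma~\ref{lem:realize} to the plan for $A$ and, separately, to the plan for $W$. Merge the two solutions, giving the larger radius to a server that is open in both.

The merged solution serves $A\cup W$, whose profit is at least $p(A)+a\cdot p(V)=Q$. Its cost is at most the sum of the two costs. We output the cheapest solution found. For $B=B^*\le\opt$, the cost is at most
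\[
2\cdot21^\alpha\cdot\opt\ +\ 2\cdot75^\alpha\cdot6\cdot4^\alpha\cdot(\opt+\opt)\ \le\ 25\cdot300^\alpha\cdot\opt. \tag*{$\Box$}
\]

\noindent{\bf Organization of the paper:}
Sections~\ref{sec:realize}, \ref{sec:lp} and~\ref{sec:prune} prove Lemmas~\ref{lem:realize}, \ref{lem:two} and~\ref{lem:prune}, in this order. Section~\ref{sec:pc} treats the prize collecting problem. The integrality gap of the natural LP is shown in Appendix~\ref{app:gap}.

\section{From Tokens to Servers: Proof of Lemma~\ref{lem:realize}}
\label{sec:realize}

It is not enough to open one server for each token. That server could lie very close to a client whose deficit already counts on all its nearby servers. We therefore open two servers that are as far apart as possible.

Start with all servers closed, and process the tokens in non-increasing order of radius. For a token $(c,R)$, let $\Phi$ be the set of currently closed servers within distance $(\beta+3)R$ of $c$. If $\Phi$ is empty, do nothing. Otherwise, choose $y_1,y_2\in\Phi$ maximizing $d(y_1,y_2)$, allowing $y_1=y_2$. Open both with radius $(2\beta+3)R$. By~(\ref{eqn:growth}), the total cost is at most $2(2\beta+3)^\alpha w(\cT)$.

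Fix $x\in U$. If every server covers $x$ at the end, then $x$ is served, since $\kappa(x)\le m$. Otherwise, let $y^*$ be a nearest server that does not cover $x$, and set $\rho=d(x,y^*)/3$. Every server at distance less than $\rho$ from $x$ covers $x$. So it suffices to find $h_x(\rho)$ servers at distance at least $\rho$ that cover $x$.

Consider a token $(c,R)$ with $R\ge\rho$ and $d(c,x)\le\beta R$, at the moment when it is processed. All servers opened earlier have radius at least $(2\beta+3)R\ge3\rho$. Since $y^*$ does not cover $x$, it is still closed. Also, $d(c,y^*)\le\beta R+3\rho\le(\beta+3)R$. Hence $y^*\in\Phi$, and the token opens servers $y_1$ and $y_2$. Both cover $x$, because $d(y_i,x)\le(\beta+3)R+\beta R$.

Suppose that both are at distance less than $\rho$ from $x$. Then $d(y_1,y_2)<2\rho$, whereas $d(y_1,y^*)>3\rho-\rho=2\rho$. This contradicts the choice of $y_1$ and $y_2$. So the token opens a server at distance at least $\rho$ that covers $x$. The plan has at least $h_x(\rho)$ such tokens, and different tokens open different servers. Therefore $x$ is served. \qed

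\section{The Layered LP: Proof of Lemma~\ref{lem:two}}
\label{sec:lp}

A {\em ball} is a token $b=(y,r)$ with $y\in Y$ and $r=d(x,y)$ for some $x\in X$. We write $g(b)$ for $g(r)$. We first show that every solution splits into layers.

\begin{lemma}
\label{lem:color}
Suppose that a solution of cost $C$ serves $U$. Then there are sets of balls $\cO_1,\ldots,\cO_m$, of total weight at most $C$, with the following properties.
\begin{itemize}
\item[(a)] For all $x\in U$ and $\ell\le\kappa(x)$, some $(y,r)\in\cO_\ell$ has $r\ge\rho_\ell(x)$ and $d(x,y)\le3r$.
\item[(b)] Every $(y,r)\in\cO_\ell$ satisfies $\ell\cdot g(r)\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
Close the servers that cover no client, and shrink every other radius to the distance of the farthest covered client. The solution is now a set of at most $m$ balls. Two balls {\em conflict} if they cover a common client. Scan the balls in non-increasing order of radius. Give each ball, as its color, the smallest positive integer not used by an earlier conflicting ball. Let $\cO_\ell$ be the set of balls of color $\ell$.

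A ball of color $\ell$ conflicts with earlier balls of each of the colors $1,\ldots,\ell-1$, and these are at least as large. This proves (b).

For (a), note that at most $\kappa(x)-\ell$ servers are at distance less than $\rho_\ell(x)$ from $x$. So at least $\ell$ of the balls covering $x$ have radius at least $\rho_\ell(x)$. They conflict pairwise, and hence one of them, say $(y',r')$, has color at least $\ell$. If its color is $\ell$, we are done. Otherwise it conflicts with a ball $(y,r)\in\cO_\ell$ with $r\ge r'$. Then $d(x,y)\le r'+r'+r\le3r$.
\end{proof}

Fix $B$. Let $X_B=\{x:\sigma(x)\le B\}$, and let $\cB_\ell$ be the set of balls $b$ with $\ell\cdot g(b)\le B$. For $b=(y,r)\in\cB_\ell$, define
\[
N_\ell(b)=\{x\in X_B\ :\ \kappa(x)\ge\ell,\ \ \rho_\ell(x)\le r,\ \ d(x,y)\le3r\}.
\]
Our LP has a variable $z_x\in[0,1]$ for each $x\in X_B$, and a variable $u_{\ell,b}\ge0$ for each $\ell\le m$ and $b\in\cB_\ell$. It is
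\begin{align}
\min\quad & L(u)=\sum_{\ell}\sum_{b\in\cB_\ell} g(b)\,u_{\ell,b} \nonumber\\
\mbox{subject to}\quad & \sum_{b\in\cB_\ell\,:\,x\in N_\ell(b)}u_{\ell,b}\ \ge\ z_x
&& \mbox{for all } x\in X_B \mbox{ and } \ell\le\kappa(x), \label{eqn:cover}\\
& \sum_{x\in X_B}p(x)\,z_x\ \ge\ Q. \label{eqn:quota}
\end{align}
The algorithm fails if this LP is infeasible.

For $B=B^*$, the LP is feasible with value at most $\opt$. To see this, apply Lemma~\ref{lem:color} to an optimal solution. For each served client $x$, the number $\sigma(x)$ lies in $\Lambda$ and is at most $\opt$. The same holds for $\ell\cdot g(b)$ when $b\in\cO_\ell$. Hence all these numbers are at most $B^*$. The indicator vectors of the served clients and of the sets $\cO_\ell$ then form a feasible solution.

If the layers were rounded independently, they could end up covering different clients. We show instead that all layers can follow one common order of the clients. Let $x_1,\ldots,x_n$ be the clients with $z_x>0$, in non-increasing order of $z_x$. Put $U_j=\{x_1,\ldots,x_j\}$ and $\lambda_j=z_{x_j}-z_{x_{j+1}}$ for $0\le j\le n$, with the conventions $z_{x_0}=1$ and $z_{x_{n+1}}=0$. Then $\lambda$ is a probability vector, and
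\begin{equation}
\label{eqn:marginal}
\sum_{j\,:\,x\in U_j}\lambda_j=z_x\qquad\mbox{for every } x\in X_B.
\end{equation}

\begin{lemma}
\label{lem:prefix}
Suppose that $(u,z)$ satisfies~(\ref{eqn:cover}). In polynomial time, we can find numbers $0=\pi_0\le\pi_1\le\cdots\le\pi_n$ with $\sum_j\lambda_j\pi_j\le L(u)$, and for each $j$ a $B$-bounded layered plan for $U_j$ of weight at most $\pi_j$.
\end{lemma}

\begin{proof}
We maintain prices $\varphi_\ell(x)\ge0$, initially zero, such that
\begin{equation}
\label{eqn:dual}
\sum_{x\in N_\ell(b)}\varphi_\ell(x)\le g(b)\qquad\mbox{for all } \ell \mbox{ and } b\in\cB_\ell.
\end{equation}
A ball $b$ is {\em tight in layer $\ell$} if equality holds. Step $j$ handles the client $x_j$. For each $\ell\le\kappa(x_j)$, it raises $\varphi_\ell(x_j)$, possibly by zero, until some ball $b\in\cB_\ell$ with $x_j\in N_\ell(b)$ is tight in layer $\ell$. At least one ball has $x_j\in N_\ell(b)$, by~(\ref{eqn:cover}) and $z_{x_j}>0$. Let $\pi_j$ be the sum of all prices after step $j$. By~(\ref{eqn:marginal}), (\ref{eqn:cover}) and~(\ref{eqn:dual}), the final prices satisfy
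\[
\sum_j\lambda_j\pi_j=\sum_{\ell}\sum_x z_x\,\varphi_\ell(x)\le\sum_\ell\sum_{b\in\cB_\ell}u_{\ell,b}\sum_{x\in N_\ell(b)}\varphi_\ell(x)\le L(u).
\]

The plan for $U_0$ is empty. For $j\ge1$, consider the prices after step $j$. For each $\ell$, scan the balls that are tight in layer $\ell$, in non-increasing order of radius. Put $b$ into $\cT_\ell$ if $N_\ell(b)$ is disjoint from $N_\ell(b')$ for all balls $b'$ already in $\cT_\ell$. By tightness and disjointness, $w(\cT_\ell)\le\sum_x\varphi_\ell(x)$. So the total weight is at most $\pi_j$. The $B$-boundedness follows from $\cT_\ell\subseteq\cB_\ell$.

Let $x\in U_j$ and $\ell\le\kappa(x)$. Tight balls remain tight, so $x\in N_\ell(b')$ for a tight ball $b'=(y',r')$. There is a ball $b=(y,r)\in\cT_\ell$, possibly $b'$ itself, such that $r\ge r'$ and $N_\ell(b)\cap N_\ell(b')\neq\emptyset$. Then $r\ge\rho_\ell(x)$ and $d(x,y)\le3r'+3r'+3r\le9r$. We designate $\tau_\ell(x)=b$.
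\end{proof}

We now complete the proof of Lemma~\ref{lem:two}. Apply Lemma~\ref{lem:prefix} to an optimal LP solution $(u,z)$. By~(\ref{eqn:quota}) and~(\ref{eqn:marginal}), we have $\sum_j\lambda_jp(U_j)\ge Q$. Consider the problem of minimizing $\sum_j\theta_j\pi_j$ over probability vectors $\theta$ with $\sum_j\theta_jp(U_j)=Q$. Its value is at most $L(u)$, since we can start from $\lambda$ and move mass to the index $0$.

A basic optimal solution of this problem has at most two nonzero entries. It yields indices $i<j$ and a number $a\in(0,1]$ with
\[
(1-a)\,p(U_i)+a\,p(U_j)=Q\qquad\mbox{and}\qquad(1-a)\,\pi_i+a\,\pi_j\le L(u).
\]
(If there is only one nonzero entry, take $i=0$ and $a=1$.) Since $0\le\pi_i\le\pi_j$, both $\pi_i$ and $a\pi_j$ are at most $L(u)$. We return $A=U_i$ and $A'=U_j$ with their plans. For $B=B^*$, we have $L(u)\le\opt$, as required. \qed

\section{Pruning a Plan: Proof of Lemma~\ref{lem:prune}}
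\label{sec:prune}

The idea is to move the tokens onto a hierarchy of clusters, and to list the clients so that every cluster is contiguous. The set $W$ will be a contiguous block of this list. A cluster that meets $W$ either has an end in $W$ or contains $W$. Clusters of the first kind are paid for by averaging over the blocks. Clusters of the second kind can be shared by many blocks, so we replace their tokens by new ones of total weight $O(4^\alpha B)$.

Let $P=p(V)$. If $P=0$, return $W=\emptyset$. If some $x\in V$ has $p(x)\ge aP$, return $W=\{x\}$ with the tokens $(x,\rho_\ell(x))$ for $\ell\le\kappa(x)$. These form a $36$-plan of weight $\sigma(x)\le B$. From now on, we assume that $p(x)<aP$ for all $x\in V$.

\subsection{Levels and Clusters}

Let $R_0=0$. If $\cT'$ has a token of positive radius, let $R_1$ be the smallest positive radius, and let $R_{s+1}=4R_s$ for $s\ge1$. Let $K$ be the first index such that no token has radius greater than $R_K$. Note that $K$ is polynomial in the input length. The {\em level} of a token of radius $R$ is the smallest $s$ with $R\le R_s$. Such a token satisfies $R_s/4\le R\le R_s$.

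For $x\in V$ and $0\le s\le K+1$, let $H_s(x)$ be the number of indices $\ell\le\kappa(x)$ for which $\tau_\ell(x)$ has level at least $s$. In particular, $H_{K+1}(x)=0$. For $\rho\ge0$, let $s(\rho)$ be the smallest $s\le K$ with $R_s\ge\rho$, or $K+1$ if there is none.

\begin{observation}
\label{obs:H}
For all $x\in V$, $\rho\ge0$ and $s\le K$, we have
\[
{\rm (a)}\quad h_x(\rho)\le H_{s(\rho)}(x),\qquad\qquad {\rm (b)}\quad H_s(x)\,g(R_s)\le4^\alpha B.
\]
\end{observation}

\begin{proof}
For $\ell\le h_x(\rho)$, the token $\tau_\ell(x)$ has radius at least $\rho$, and so its level is at least $s(\rho)$. This gives (a). For (b), assume that $H_s(x)\ge1$. The largest index $\ell$ counted by $H_s(x)$ satisfies $\ell\ge H_s(x)$, and the radius $R$ of $\tau_\ell(x)$ is at least $R_s/4$. Hence $H_s(x)g(R_s)\le\ell\cdot4^\alpha g(R)\le4^\alpha B$.
\end{proof}

We construct successively coarser partitions $\cP_0,\ldots,\cP_K$ of $V$, starting from the partition $\cP_{-1}$ into singletons. To obtain $\cP_s$, repeat the following step until all parts of $\cP_{s-1}$ have been used.
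\begin{quote}
Among the clients in unused parts, choose a client $c$ with maximum $H_s(c)$. Merge all unused parts that contain a client within distance $18R_s$ of $c$. Their union $C$ is a {\em cluster of level $s$}, and $c(C)=c$ is its {\em leader}.
\end{quote}
Clusters of different levels are regarded as different, even if they are equal as sets. The construction has three properties.
\begin{itemize}
\item[(P1)] The leader of a level $s$ cluster maximizes $H_s$ over the cluster.
\item[(P2)] The leaders of two different level $s$ clusters are more than $18R_s$ apart.
\item[(P3)] Every client in a level $s$ cluster is within distance $36R_s$ of its leader.
\end{itemize}
The first two are immediate. The third follows by induction, since each merged part has diameter at most $18R_s$. Indeed, the diameter is zero for $s=0$, and at most $72R_{s-1}\le18R_s$ for $s\ge1$.

For a cluster $C$ of level $s$, define its {\em multiplicity} and its weight by
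\[
\nu(C)=H_s(c(C))-H_{s+1}(c(C)),\qquad w(C)=\nu(C)\,g(R_s).
\]
Let $C_s(x)$ be the level $s$ cluster containing $x$. Put $M_s(x)=H_s(c(C_s(x)))$ for $s\le K$, and $M_{K+1}(x)=0$.

\begin{lemma}
\label{lem:tree}
The total weight of all clusters is at most $4^\alpha w(\cT')$. Moreover, for $x\in V$ and $0\le s\le t\le K+1$,
\begin{equation}
\label{eqn:telescope}
\sum_{i=s}^{t-1}\nu(C_i(x))+M_t(x)\ \ge\ H_s(x).
\end{equation}
\end{lemma}

\begin{proof}
For a level $s$ cluster $C$, the multiplicity $\nu(C)$ counts the tokens of level exactly $s$ that are designated for its leader. Each of them has weight at least $g(R_s)/4^\alpha$. Two clients with a common designated token of level $s$ are at distance at most $18R_s$. So, by (P2), no token is counted for two clusters. This proves the first claim.

For the second claim, let $c$ be the leader of $C_i(x)$. If $i<K$, then $c\in C_{i+1}(x)$, and (P1) gives $H_{i+1}(c)\le M_{i+1}(x)$. If $i=K$, both sides of this inequality are zero. Therefore $\nu(C_i(x))\ge M_i(x)-M_{i+1}(x)$. Summing over $i$ shows that the left side of~(\ref{eqn:telescope}) is at least $M_s(x)$. By (P1), this is at least $H_s(x)$.
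\end{proof}

\subsection{Choosing the Block}

Since the partitions are nested, we can list $V$ so that every cluster is contiguous. The {\em ends} of a cluster are its first and last clients in the list. Let $\chi(x)$ be the total weight of the clusters that have $x$ as an end, and let $\chi(U)=\sum_{x\in U}\chi(x)$. By Lemma~\ref{lem:tree}, we have $\chi(V)\le2\cdot4^\alpha w(\cT')$.

Sweep through the list, and close a block as soon as its profit reaches $aP$. Let $N$ be the number of closed blocks. Then $N\ge1$, because $P\ge aP$. Each closed block has profit less than $2aP$, and the remainder has profit less than $aP$. Hence $P<(2N+1)aP\le3NaP$, and so $1/N<3a$. Let $W$ be a closed block with the smallest value of $\chi$. Then
\begin{equation}
\label{eqn:block}
p(W)\ge aP\qquad\mbox{and}\qquad\chi(W)\le\chi(V)/N\le6\cdot4^\alpha\,a\cdot w(\cT').
\end{equation}

\subsection{A Plan for the Block}

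Let $t$ be the lowest level at which a single cluster contains $W$. Put $t=K+1$ if there is no such level. The plan for $W$ has two kinds of tokens.
\begin{itemize}
\item {\it Lower tokens.} For every cluster $C$ of level $s<t$ that meets $W$, take $\nu(C)$ copies of $(c(C),R_s)$.
\item {\it Upper tokens.} These are used only if $t\le K$. Let $c^*$ be the leader of the level $t$ cluster containing $W$, and let $M=H_t(c^*)$. For each $1\le\ell\le M$, take the token $(c^*,\eta_\ell)$, where
\[
\eta_\ell=\max\bigl(\{R_t\}\cup\{\rho_\ell(x):x\in W,\ \kappa(x)\ge\ell\}\bigr).
\]
\end{itemize}

We first verify that this is a $36$-plan for $W$. Fix $x\in W$ and $\rho\ge0$, and write $s=s(\rho)$. By (P3), the condition $d(c,x)\le36R$ holds for all upper tokens, and for the lower tokens of all clusters containing $x$. If $s=K+1$, then $h_x(\rho)=0$ by Observation~\ref{obs:H}(a). Otherwise there are two cases.
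\begin{itemize}
\item {\it Case 1: $s\le t$.} The lower tokens of $C_s(x),\ldots,C_{t-1}(x)$ and the $M_t(x)$ upper tokens all have radius at least $R_s\ge\rho$. By~(\ref{eqn:telescope}), there are at least $H_s(x)\ge h_x(\rho)$ of them.
\item {\it Case 2: $s>t$.} Here $h_x(\rho)\le H_s(x)\le H_t(x)\le M$. For every $\ell\le h_x(\rho)$, the upper token $(c^*,\eta_\ell)$ therefore exists, and $\eta_\ell\ge\rho_\ell(x)\ge\rho$.
\end{itemize}

Next we bound the weight. Consider a cluster of level less than $t$ that meets $W$. It does not contain $W$, and both sets are contiguous, so it has an end in $W$. Thus the lower tokens weigh at most $\chi(W)$. In view of~(\ref{eqn:block}), the following lemma completes the proof of Lemma~\ref{lem:prune}.

\begin{lemma}
\label{lem:upper}
The upper tokens have total weight at most $6\cdot4^\alpha B$.
\end{lemma}

\begin{proof}
We group the indices $\ell\le M$ according to the value of $\eta_\ell$. The indices with $\eta_\ell=R_t$ contribute at most $M\,g(R_t)\le4^\alpha B$, by Observation~\ref{obs:H}(b).

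For every other index, $\eta_\ell=\rho_\ell(x)$ for some $x\in W$. Since $\rho_1(x)\ge\cdots\ge\rho_\ell(x)$, we have
\[
\ell\cdot g(\eta_\ell)\le\sigma(x)\le B.
\]
Fix $i\in\{0,1,2,3\}$, and consider the indices with $4^iR_t<\eta_\ell\le4^{i+1}R_t$. If there are any, let $\ell'$ be the largest. There are at most $\ell'$ such indices, and each has $\eta_\ell\le4\eta_{\ell'}$. Together they contribute at most $\ell'\cdot4^\alpha g(\eta_{\ell'})\le4^\alpha B$. The four ranges thus contribute at most $4\cdot4^\alpha B$.

The remaining indices have $\eta_\ell>256R_t$. We charge all of them to one client $x^\circ\in W$ of maximum demand. Let $\eta_\ell=\rho_\ell(x)$ with $x\in W$. By (P3), we have $d(x,x^\circ)\le72R_t\le\eta_\ell/2$. At least $\kappa(x^\circ)-\ell+1\ge\kappa(x)-\ell+1$ servers lie within distance $\rho_\ell(x^\circ)$ of $x^\circ$. Hence
\[
\eta_\ell=\rho_\ell(x)\le\rho_\ell(x^\circ)+\eta_\ell/2,
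\]
which gives $\eta_\ell\le2\rho_\ell(x^\circ)$. These indices contribute at most $2^\alpha\sigma(x^\circ)\le2^\alpha B$.

The total is at most $(5\cdot4^\alpha+2^\alpha)B\le6\cdot4^\alpha B$.
\end{proof}

\section{The \PCMMC\ Problem}
\label{sec:pc}

For the prize collecting problem, no pruning is needed. Let $\opt_{\rm pc}$ denote its optimum value.

\begin{theorem}
\label{thm:pc}
Let $\gamma=2\cdot21^\alpha$. In polynomial time, we can find a solution to \PCMMC\ whose cost $C$ and total penalty $\Pi$ satisfy $C+\gamma\,\Pi\le\gamma\cdot\opt_{\rm pc}$.
\end{theorem}

\begin{proof}
Take the LP of Section~\ref{sec:lp} with $B=\infty$. Drop the constraint~(\ref{eqn:quota}), and minimize $L(u)+\sum_xp(x)(1-z_x)$. By Lemma~\ref{lem:color}, the optimum of this LP is at most $\opt_{\rm pc}$. Apply Lemma~\ref{lem:prefix} to an optimal LP solution. Using~(\ref{eqn:marginal}), we obtain
\[
\sum_j\lambda_j\bigl(\pi_j+p(X\setminus U_j)\bigr)\le L(u)+\sum_xp(x)(1-z_x)\le\opt_{\rm pc}.
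\]
Choose $j$ minimizing $\pi_j+p(X\setminus U_j)$. Lemma~\ref{lem:realize}, with $\beta=9$, gives a solution serving $U_j$. It has $C\le\gamma\pi_j$ and $\Pi\le p(X\setminus U_j)$, and the claim follows.
\end{proof}

\appendix

\section{The Integrality Gap of the Natural LP}
\label{app:gap}

The natural relaxation of \PMMC\ has no layers. It has nonnegative variables $v_{y,r}$ for the balls, $z_x\le1$ for the clients, and $e_{x,y}$ for the event that $x$ is served and covered by $y$. It minimizes $\sum_{y,r}g(r)v_{y,r}$ subject to
\[
\sum_rv_{y,r}\le1,\qquad e_{x,y}\le\min\Bigl\{z_x,\sum_{r\ge d(x,y)}v_{y,r}\Bigr\},\qquad\sum_ye_{x,y}\ge\kappa(x)z_x,\qquad\sum_xp(x)z_x\ge Q.
\]
The following instance, similar to one in~\cite{CCS}, shows that its gap is $\Omega(\log m)$ for $g(r)=r^\alpha$.

Fix an integer $q\ge1$, and take $N=2^{q+1}$ sites, with points of different sites at distance at least $Nq$. Each site has $2^q$ servers at one location, and $q$ clients at a second location at distance $1$ from the first. For $0\le i<q$, the $i$-th client of a site has demand and profit equal to $2^i$. The quota is $Q=Nq$.

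Set $v_{y,1}=2^{-q}$ for all servers and $z_x=1/\kappa(x)$ for all clients. Set $e_{x,y}=2^{-q}$ whenever $x$ and $y$ belong to the same site. This is a feasible solution of cost $N$.

Now consider an integral solution. A ball that reaches another site already costs at least $Nq$. If there is no such ball, then a site with $k$ servers of radius at least $1$ earns profit at most $2k$. Hence $\opt\ge Nq/2$. Since $m=2^{2q+1}$, the gap is at least $q/2=\Omega(\log m)$. Every client has $\sigma(x)\le2^q\le\opt$, so discarding expensive clients or balls does not remove the gap.

\end{document}
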